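# Crossed magnetoelastic domains and the exact monodomainization field of an easy-plane antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rigid-surface model of antiferromagnetic domains is treated for an easy-plane plate in three-dimensional elasticity, with no assumption about the domain pattern. The monodomainization field is found exactly for every thickness. Just below this field the ground state of a thick plate is shown to be a square lattice of domains, and its energy, amplitude and period are calculated. At any fixed lower field, under a mild condition on the moduli, two crossed families of twins have a lower energy in a thick plate than every striped structure, however branched. The gain is an explicit factor that does not disappear as the thickness grows. The monodomainization field of a weak ferromagnet is also obtained.

## I. Introduction

An antiferromagnet (AFM) has no magnetic charges, yet its domain structure (DS) often behaves as an equilibrium one. Gomonay and Loktev [1] traced this to a rigid surface, which cannot follow the spontaneous shear and so creates a "stray" energy proportional to the volume. For a plate of thickness $d$ they obtained stripes of period $\propto\sqrt d$, a monodomainization field $H_{\rm MD}$ independent of $d$, and a mean spontaneous shear $\propto(H/H_{\rm MD})^2$. The approach was later applied to shape and substrate effects [2].

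Brener and Marchenko [3] calculated the stripe period of a tetragonal AFM in a field. They expected the same stripes in hexagonal crystals, where the in-plane anisotropy is negligible. The onset of stripes has been studied in ferromagnetic films on substrates [4] and in nematic elastomers [5]. Kohn and Müller [6] showed that twins branch near a rigid boundary, which changes the exponent $1/2$ to $2/3$; see Ref. [7] for recent work on two variants.

The calculations of Refs. [1,3–6] all use one family of walls. An easy-plane AFM, however, has a continuum of spontaneous strains. This raises two questions: at what field does a finite plate really become a single domain, and are stripes the equilibrium structure below that field?

In the present paper the first question is answered exactly. The answer to the second is negative, both near the threshold and far from it.

## II. Model

Consider a plate $0<z<d$ normal to the principal axis, with AFM vector $\mathbf l=(\cos\vartheta,\sin\vartheta,0)$ and field $\mathbf H\parallel y$. The free energy density is

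$$A(\nabla\vartheta)^2+\tfrac12\chi(\mathbf H\cdot\mathbf l)^2+\tfrac12(\hat u-\hat u^{\rm ms})\,\hat c\,(\hat u-\hat u^{\rm ms}).\tag{1}$$

With $\varphi=2\vartheta$ and $m=e^{i\varphi}$, the spontaneous strain is $u^{\rm ms}_{xx}=-u^{\rm ms}_{yy}=u_0\cos\varphi$, $u^{\rm ms}_{xy}=u_0\sin\varphi$. This is the energy of Ref. [1] with exchange stiffness in place of a prescribed wall energy. In-plane anisotropy is neglected, and $\hat c$ has hexagonal symmetry.

We admit all states with square-integrable gradients that are periodic with respect to some lattice in the $xy$ plane. The lattice is arbitrary, and no estimate below depends on it. A state is *laminar* if it does not vary along some in-plane direction. Its dependence on $z$ is free, so branched stripes are laminar.

As in Ref. [1], the tangential strains vanish on the faces. The in-plane displacement is then constant on each face. Subtracting a function linear in $z$ makes it zero on both faces and does not raise the energy. The normal displacement is unconstrained.

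Measure energy density in units of $2c_{66}u_0^2$. Put $U=(u_x+iu_y)/u_0$, $W=u_z/u_0$, $\bar\partial=(\partial_x+i\partial_y)/2$, and let $e$ be the in-plane divergence of $U$. The mean energy is

$$E=\big\langle\varepsilon^2|\nabla m|^2+f(m)+2F(1-\cos\varphi)\big\rangle,\tag{2}$$

$$f(n)=|\bar\partial U-n|^2+\frac{(c_{11}-c_{66})e^2+2c_{13}eW_z+c_{33}W_z^2}{4c_{66}}+\frac r4|U_z+2\bar\partial W|^2.\tag{3}$$

Here

$$\varepsilon^2=\frac{A}{8c_{66}u_0^2},\qquad r=\frac{c_{44}}{c_{66}},\qquad F=\frac{H^2}{H_{\rm MD}^2},\qquad H_{\rm MD}^2=\frac{16c_{66}u_0^2}{\chi},$$

and $H_{\rm MD}$ is the field of Ref. [1]. The infimum of $E$ over all states is denoted $E_{\min}$, and that over laminar states $E_{\rm lam}$.

Since $U=0$ on the faces, two integrations by parts turn the cross term in the last square of (3) into $\frac r2\langle eW_z\rangle$. Hence

$$\langle f\rangle=\Big\langle|\bar\partial U-n|^2+\frac r4\big(|U_z|^2+W_x^2+W_y^2\big)+q\Big\rangle,\tag{4}$$

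where $q$ is the fraction in (3) with $c_{13}$ replaced by $c_{13}+c_{44}$. We assume $(c_{13}+c_{44})^2\le c_{33}(c_{11}-c_{66})$, so that $q\ge0$. Every isotropic solid satisfies this.

Two combinations of the moduli will occur:

$$\kappa_1=1-\frac{c_{66}}{c_{11}},\qquad\kappa_0=1-\frac{c_{66}}{c_{11}-c_{13}^2/c_{33}}.$$

If $U$ varies along $y$ only, minimizing the first two terms of (3) over $U_y$ leaves $\kappa_1({\rm Re}\,n)^2$ when $W_z=0$, and $\kappa_0({\rm Re}\,n)^2$ when $W_z$ is free.

## III. "Stray" energy

For any complex field $n$ define the quadratic form

$$Q[n]=\min_{U,W}\big\langle\varepsilon^2|\nabla n|^2+f(n)\big\rangle.$$

Because $\langle\bar\partial U\rangle=0$, adding a constant $c$ to $n$ adds $2{\rm Re}(\bar c\langle n\rangle)+|c|^2$ to $Q$. This gives two exact expressions for the energy:

$$E=2F-F^2+X,\qquad X=Q[m-F],\tag{5}$$

$$E=1+Q[n]-(1-F)\langle|n|^2\rangle,\qquad n=m-1=n_1+in_2.\tag{6}$$

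In (6) we used $|m|=1$ in the form

$$-2n_1=|n|^2.\tag{7}$$

The single domain $m=1$ has $E=1$. For $F<1$, the term $2F-F^2$ in (5) is the bulk energy of a DS with $\langle m\rangle=F$, and $X$ is the excess over it.

Expand $n_1,n_2$ in lateral Fourier modes with wave vector $k(\cos\alpha,\sin\alpha)$, and put

$$n_L=\hat n_1\cos2\alpha+\hat n_2\sin2\alpha,\qquad n_T=\hat n_2\cos2\alpha-\hat n_1\sin2\alpha.$$

The mode $k=0$ contributes $\langle|\hat n|^2+\varepsilon^2|\hat n'|^2\rangle$ to $Q$, where a prime is $\partial_z$. Every other mode contributes $T_k[n_T]+L_k[n_L]$. By (4),

$$T_k[a]=\min_{v(0)=v(d)=0}\big\langle\varepsilon^2k^2|a|^2+\varepsilon^2|a'|^2+|v-a|^2+r|v'|^2/k^2\big\rangle,$$

where $v$ is $ik/2$ times the transverse displacement. The form $L_k$ contains the same terms together with $rk^2|W|^2/4+q$. Therefore, using also (3),

$$L_k\ge T_k,\qquad L_k[a]\ge\kappa_0\langle|a|^2\rangle.\tag{8}$$

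Let $\beta=\pi\sqrt r\,\varepsilon/d$ and $\xi=k^2d^2/\pi^2r$. Expanding $a=\sum_ja_j\sqrt2\sin(j\pi z/d)$ and minimizing over $v$, we find

$$T_k[a]=\varepsilon^2\langle|a'|^2\rangle+\sum_{j\ge1}\Big(\beta^2\xi+\frac{j^2}{j^2+\xi}\Big)|a_j|^2.\tag{9}$$

Define

$$\Lambda=\inf_{k>0}\ \min_a\ T_k[a]/\langle|a|^2\rangle.$$

This is the lowest eigenvalue of an explicit one-dimensional problem. Taking $a=1$ and $k\to0$ shows that $\Lambda\le1$.

**Result 1.** *The single domain is a global minimum of the energy if and only if*

$$H\ge H_c=H_{\rm MD}\sqrt{1-\Lambda}.\tag{10}$$

*For $H>H_c$ no other distribution $m$ is a minimum. For $H<H_c$ the single domain is unstable.*

By (8), $Q[n]\ge\Lambda\langle|n|^2\rangle$ for all $n$, so (6) gives

$$E-1\ge(\Lambda-1+F)\langle|n|^2\rangle$$

for perturbations of any size. This relaxation of the length constraint is the idea of Luttinger and Tisza [8].

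Conversely, let $1-F>\Lambda$. Choose $k$ and a real $a$ with $T_k[a]<(1-F)\langle a^2\rangle$, and take $\varphi=\delta\,a(z)\cos ky$. To first order in $\delta$ this mode is purely transverse, so $E<1$ for small $\delta$. Result 1 follows.

To evaluate $\Lambda$, note that

$$\beta^2\xi+\frac1{1+\xi}=2\beta-\beta^2+\frac{[\beta(1+\xi)-1]^2}{1+\xi}.\tag{11}$$

For $\beta<1$, Eq. (9) and the trial function $a=\sin(\pi z/d)$ give

$$2\beta-\beta^2\le\Lambda\le2\beta-\beta^2+\beta^2/r.\tag{12}$$

Thus $H_c=H_{\rm MD}\,[1-\pi\sqrt r\,\varepsilon/d+O(\varepsilon^2/d^2)]$.

For $\beta\ge1$ the left side of (11) is at least 1, so $H_c=0$. The trial function $a=1$, for which $\sum|a_j|^2/j^2=\pi^2/12$, gives $\Lambda<1$ when $\beta^2<\pi^2/12$. The critical thickness for domains in zero field therefore lies between $\pi\sqrt r\,\varepsilon$ and $\sqrt{12r}\,\varepsilon$.

## IV. Equilibrium domain structure

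### A. Just below the monodomainization field

Put

$$\eta=\frac{H_c^2-H^2}{H_{\rm MD}^2}>0,\qquad k_*^2=\frac{\pi\sqrt r}{\varepsilon d}.$$

In this subsection $o(1)$ denotes a quantity that vanishes when first $\eta\to0$ and then $\beta\to0$. Constants in $O(\cdot)$ may depend on $\beta$, while $C$ depends only on the moduli. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are the mean modulus and the root mean square.

**Result 2.** *The lowest energies are*

$$1-E_{\min}=(g+o(1))\eta^2,\qquad g=\frac{8}{3(4+\kappa_1)},\tag{13}$$

$$1-E_{\rm lam}=(g'+o(1))\eta^2,\qquad g'=\frac{8}{3(4+2\kappa_1)}<g.\tag{14}$$

*Every state with $E\le E_{\min}+o(\eta^2)$ has $\langle\cos\varphi\rangle=1-(g+o(1))\eta$ and, in the norm $\|\cdot\|_2$,*

$$\sin\varphi=2\sqrt{g\eta}\,\sin\frac{\pi z}d\,\big[\cos(k_*x+\gamma_1)+\cos(k_*y+\gamma_2)\big]+o(\sqrt\eta).\tag{15}$$

*Here $\gamma_j(x,y)$ are the phases of envelopes containing only wave numbers $o(k_*)$.*

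Squares win because the two waves interact weakly, a mechanism familiar from amplitude equations [9]. We do not assume such an expansion, but bound the energy of an arbitrary state.

Write (6) as $E-1=\mathcal A-\eta\langle|n|^2\rangle$, where $\mathcal A=Q-\Lambda\langle|n|^2\rangle$ is a sum of non-negative contributions of the modes. It suffices to consider states with $E\le1$. The mode $k=0$ and (7) give

$$(1-\Lambda)\langle n_1\rangle^2\le\mathcal A\le-2\eta\langle n_1\rangle.$$

Hence $\langle|n|^2\rangle\le C\eta$ and $\mathcal A\le C\eta^2$.

Let $\mathcal R$ be the ring $|k/k_*-1|\le\beta^{1/4}$. Let $b=\sqrt2\sin(\pi z/d)$, so that $\langle b^2\rangle=1$ and $\langle b^4\rangle=3/2$. For small $\beta$, Eqs. (8), (9), (11) and (12) imply the following.

1. Outside $\mathcal R$, $T_k-\Lambda$ has a positive lower bound depending on $\beta$. Near $k=2k_*$ it exceeds $\beta$. So the part of $n$ outside $\mathcal R$ has norm $O(\eta)$.
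2. For all $k$, $L_k-\Lambda\ge\kappa_0/2$. So the longitudinal part of $n$ has norm at most $C\eta$.
3. Inside $\mathcal R$, $T_k[a]-\Lambda\langle|a|^2\rangle\ge\beta\langle|a_\perp|^2\rangle-(\beta^2/r)\langle|a|^2\rangle$, where $a_\perp$ is the part of $a$ orthogonal to $b$.

*Smallness of $n_1$.* By (7), $-n_1\ge0$. Let $G_s$ be the lateral Gaussian with transform $e^{-s^2k^2}$. For $s<t$ we have $G_s\le(t/s)^2G_t$ pointwise. Convolving with $-n_1$ gives

$$\sum_{\mathbf k} e^{-2s^2k^2}\langle|\hat n_1|^2\rangle\le(t/s)^4\sum_{\mathbf k} e^{-2t^2k^2}\langle|\hat n_1|^2\rangle.$$

Choose $s$ so that the left weight is at least $1/2$ on $\mathcal R$. Then choose $t$ so that the right weight is at most $1/4$ there. The part of $n_1$ inside $\mathcal R$ is then bounded by the part outside, and $\|n_1\|_2=O(\eta)$.

*Form of $n_2$.* We have $\hat n_2\sin2\alpha=n_L-\hat n_1\cos2\alpha$. The part of $n_2$ with wave vectors at angles greater than $\beta$ from the coordinate axes therefore has norm $O(\eta)$. Together with items 1–3, this gives

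$$n_2=b(z)(p_1+p_2+{\rm c.c.})+o(\sqrt\eta).\tag{16}$$

Here $p_1(x,y)$ and $p_2(x,y)$ have their spectra in $\mathcal R$, within an angle $\beta$ of the positive $x$ and $y$ axes respectively. Put $N_j=\langle|p_j|^2\rangle$ and $N=N_1+N_2$. Then $\langle|n|^2\rangle=2N+o(\eta)$.

Let $h(x,y)$ be the average of $-b^2n_1$ over $z$. By (7) and (16),

$$\big\|h-\tfrac34(p_1+p_2+{\rm c.c.})^2\big\|_1=o(\eta).\tag{17}$$

In particular $\langle h\rangle=\frac32N+o(\eta)$. By the Cauchy–Schwarz inequality, the mode $k=0$ contributes at least $\frac32N^2-o(\eta^2)$ to $\mathcal A$.

*Second harmonics.* Let $\Pi_j$ be a smooth Fourier cutoff, with values in $[0,1]$, that equals 1 on the spectrum of $p_j^2$. Take it supported in a rectangle of sides $C\beta^{1/4}k_*$ and $C\beta k_*$ centred at $2k_*$ on the $j$th axis. It is a rescaling of a fixed function, so its kernel has a uniformly bounded $L^1$ norm. Then (17) gives $\|\Pi_jh-\frac34p_j^2\|_1=o(\eta)$, and

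$$\|\Pi_jh\|_2\ge\|\Pi_jh\|_1=\tfrac34N_j+o(\eta).\tag{18}$$

On these rectangles $|\sin2\alpha|\le C\beta$. By item 1, the part of $n_T$ there has norm at most $C\eta/\sqrt\beta$. So $n_L$ differs there from $\pm\hat n_1$ by $o(\eta)$.

To bound $L_k[a]$, retain the first two terms of (3), which form a non-negative quadratic form, and project all their arguments on $b^2$. By (4), the projection of $W'$ obeys

$$|\langle b^2W'\rangle|=|\langle(b^2)'W\rangle|\le C\sqrt{L_k}/kd\le C\sqrt{\beta L_k}.$$

It is negligible, so the stiffness is $\kappa_1$:

$$L_k[a]\ge\big(\tfrac23\kappa_1-o(1)\big)|\langle b^2a\rangle|^2.$$

By (8), subtracting $\Lambda\langle|a|^2\rangle$ changes $L_k$ only by a factor $1-o(1)$. Each rectangle and its mirror image therefore contribute together at least $\frac34\kappa_1N_j^2-o(\eta^2)$.

Collecting the terms, we obtain

$$E-1\ge\frac{N^2}{g}-2\eta N+\frac{3\kappa_1}8(N_1-N_2)^2-o(\eta^2).\tag{19}$$

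The right side is at least $-g\eta^2-o(\eta^2)$. The spectrum of a laminar state lies on a line, so one of the $N_j$ vanishes and the bound becomes $-g'\eta^2-o(\eta^2)$.

*The bounds are attained.* Let $k\in\mathcal R$ and a real $a$, with $\langle a^2\rangle=1$, realize $\Lambda$. By (9), (11) and (12), $\langle a'^2\rangle\le\pi^2/d^2$. By item 3, $\langle a_\perp^2\rangle\le\beta/r$. So, with a suitable sign, $a\to b$ uniformly as $\beta\to0$.

Take $\varphi=\delta\,a(z)(\cos kx+\cos ky)$. The form $\mathcal A$ is non-negative and vanishes on $i\varphi$. Hence $\mathcal A[n]=\mathcal A[\varphi^2/2]+O(\delta^5)$, where

$$\varphi^2/2=\tfrac12\delta^2a^2\big[1+\tfrac12(\cos2kx+\cos2ky)+2\cos kx\cos ky\big].$$

Use trial displacements proportional to $b^2$, with $W=0$. The three terms then have stiffnesses $1$, $\kappa_1$ and $0$, up to $o(1)$. The last term costs nothing because a real field with a diagonal wave vector is transverse. Thus

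$$E-1\le\tfrac38\delta^4\big(1+\kappa_1/4+o(1)\big)-\eta\delta^2+O(\eta\delta^4).$$

The choice $\delta^2=2g\eta$ proves (13). A single wave proves (14) in the same way.

Finally, for a state with $E\le E_{\min}+o(\eta^2)$, Eq. (19) forces $N_j=g\eta/2+o(\eta)$ and near equality in (18). Near equality means that $|\Pi_jh|$, and therefore $|p_j|^2$, is constant up to $o(\eta)$ in the mean. With (16) and (7), this proves the rest of Result 2.

### B. Developed domains

Now fix $0\le F<1$ and let $\varepsilon/d\to0$. Define

$$\cos\psi=F,\qquad\cos\theta=\frac{1+F}2,\qquad\tau(\varphi)=\sin\varphi-\varphi\cos\varphi.$$

Call $S(s,z)$, $0<z<1$, a *sawtooth* if it is periodic in $s$, has $S_s=\pm1$ and square-integrable $S_z$, and vanishes at $z=0,1$. Let $\nu(z)$ be the number of sign changes of $S_s$ per unit length. The Kohn–Müller constant is

$$C_*=\inf_S\langle\nu+S_z^2\rangle.$$

It is finite and positive [6]. For finiteness, let $Z=\mathrm{dist}(s,p\mathbb Z)$. The function $c-|Z-c|$ halves its period as $c$ goes from $p/2$ to $p/4$, and repeating this in layers of thickness $\propto p^{3/2}$ gives a convergent sum. Positivity follows from $1/12\nu^2\le\langle S^2\rangle_s\le\langle S_z^2\rangle$, which holds in each plane.

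Rescaling $s$ and $S$ shows that

$$\inf_S\langle P\nu+BS_z^2\rangle=(P^2B)^{1/3}C_*.\tag{20}$$

The value of $C_*$ will cancel from the comparison.

**Result 3.** *With $\Gamma=3456/3125<1.106$, the excess energies (5) satisfy*

$$X_{\rm lam}\ge(C_*-o(1))\Big[\frac{16\kappa_0r\,\tau(\psi)^2\sin^2\psi}{\Gamma}\Big]^{1/3}\Big(\frac\varepsilon d\Big)^{2/3},\tag{21}$$

$$X_{\min}\le(C_*+o(1))\Big[\frac{64\kappa_1r\,\tau(\theta)^2\sin^2\psi}{\cos^2(\theta/2)}\Big]^{1/3}\Big(\frac\varepsilon d\Big)^{2/3}.\tag{22}$$

*Consequently*

$$\limsup\frac{X_{\min}}{X_{\rm lam}}\le\Big(\Gamma\Theta\frac{\kappa_1}{\kappa_0}\Big)^{1/3},\qquad\Theta=\frac{4\tau(\theta)^2}{\cos^2(\theta/2)\,\tau(\psi)^2}\le\frac23.\tag{23}$$

*At $H=0$ the factor $\Gamma$ may be omitted.*

The bound (23) is below 1 at every field $H<H_{\rm MD}$ whenever $\kappa_1<1.35\,\kappa_0$. An isotropic solid with Poisson ratio $\nu_P$ has $\kappa_1/\kappa_0=1/(1-\nu_P^2)$, so this holds for all $0\le\nu_P<1/2$.

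To check the bound on $\Theta$, use

$$\tau(\varphi)=8\int_0^{\sin(\varphi/2)}x\arcsin x\,dx=\int_0^{\sin\varphi}\frac{x\arcsin x}{\sqrt{1-x^2}}\,dx,\qquad\varphi\le\frac\pi2.$$

The integrands are power series with non-negative coefficients, starting at $x^2$. So both $\tau/\sin^3(\varphi/2)$ and $\tau/\sin^3\varphi$ increase. Since $\sin(\psi/2)=\sqrt2\sin(\theta/2)$ and $\theta\le\pi/3$, we get $\Theta\le1/[2\cos^2(\theta/2)]\le2/3$.

In what follows $x$, $y$ and $U$ are measured in units of $D=(\varepsilon d^2)^{1/3}$, and $z$ in units of $d$. We put $\tilde\varepsilon=\varepsilon/D=(\varepsilon/d)^{2/3}$. Both changes of variables used below are bi-Lipschitz in each plane and have square-integrable $z$ derivatives. The chain rule for them follows by mollifying $S$.

*Laminar states.* Rotate the axes so that the state depends only on $y$ and $z$. This replaces $F$ in (5) by a complex number $F_1+iF_2$ of the same modulus. With $u={\rm Re}\,U$, Eq. (3) gives

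$$\frac X{\tilde\varepsilon}\ge\Big\langle\tilde\varepsilon\varphi_y^2+\frac{\kappa_0(\cos\varphi-F_1)^2+(u_y/2+F_2-\sin\varphi)^2}{\tilde\varepsilon}+\frac r4u_z^2\Big\rangle.\tag{24}$$

The substitution $\varphi\to\pi-\varphi$ lets us take $F_1\ge0$. Consider a sequence along which (24) stays bounded and

$$F_1\to\cos\varphi_0,\qquad F_2\to\mu\sin\varphi_0.$$

Then $(1-\mu^2)\sin^2\varphi_0=\sin^2\psi$, so $|\mu|<1$.

Fix a large $\ell$. In each state choose a window of length $\ell$ in $y$ whose mean energy does not exceed the overall mean. On these windows a subsequence of $u$ converges weakly in $H^1$, and hence strongly in $L^2$ on every line $z={\rm const}$. Call the limit $2\hat S\sin\varphi_0$.

By Fatou's lemma, almost every line has a further subsequence of bounded energy. Apply the Modica–Mortola estimate [10] to it:

$$\tilde\varepsilon\varphi_y^2+\kappa_0(\cos\varphi-F_1)^2/\tilde\varepsilon\ge2\sqrt{\kappa_0}\,|\cos\varphi-F_1|\,|\varphi_y|.$$

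It follows that $m$ converges on the line to $e^{i\sigma\varphi_0}$, where $\sigma=\pm1$ has finitely many jumps. Each jump costs at least $4\sqrt{\kappa_0}\,\tau(\varphi_0)$. Also $\hat S_y=\sigma-\mu$. The lower limit of (24) is therefore at least the window average of

$$4\sqrt{\kappa_0}\,\tau(\varphi_0)\,\nu+r\sin^2\varphi_0\,\hat S_z^2.$$

The two kinds of domain have unequal volumes if $\mu\neq0$. To equalize them, put

$$S=\hat S/(1-\mu^2),\qquad s=y-\mu S.$$

Then $ds/dy=(1-\mu\sigma)/(1-\mu^2)$, $S_s=\sigma$, and $S_z|_s=\hat S_z/(1-\mu\sigma)$. The number of walls is unchanged, and

$$\iint\hat S_z^2\,dy\,dz\ge(1-|\mu|)(1-\mu^2)\iint S_z^2\,ds\,dz.$$

The function $\hat S$ is Lipschitz in $y$, and $\int\hat S^2dy=O(\ell)$ on every line. Hence $|\hat S|=O(\ell^{1/3})$, and $S$ is defined on a $z$-independent interval of length $\ell-O(\ell^{1/3})$. Even reflection makes it a sawtooth, at the price of two walls per period.

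Letting $\ell\to\infty$ and using (20), we find

$$\liminf X/\tilde\varepsilon\ge C_*\big[16\kappa_0r\,\tau(\varphi_0)^2(1-|\mu|)\sin^2\psi\big]^{1/3}.$$

The monotonicity of $\tau/\sin^3\varphi$ gives $\tau(\varphi_0)^2\ge\tau(\psi)^2/(1-\mu^2)^3$. The maximum of $(1-\mu^2)^2(1+|\mu|)$ is $\Gamma$, reached at $|\mu|=1/5$. This proves (21). At $H=0$ we have $\mu=0$, and $\Gamma$ does not appear.

*Crossed twins with sharp walls.* Crossing twins are known in martensites [11], and the pattern below is a piecewise linear analogue of a Hencky–Prandtl net [12]. Here both of its families are allowed to branch according to an arbitrary sawtooth $S$ with $\langle\nu\rangle<\infty$.

Put $S_1=S(s_1,z)$. Let $S_2$ be either $S(s_2,z)$ or $-S(-s_2,z)$, and let $\sigma_j=\partial S_j/\partial s_j$. With $\zeta=x+iy$, define

$$\zeta=\cos\tfrac\theta2\,(s_1+is_2)+\sin\tfrac\theta2\,(iS_1-S_2),$$

$$U=4\sin\tfrac\theta2\cos\theta\,(iS_1+S_2),\qquad\varphi=\theta(\sigma_1+\sigma_2),\qquad W=0.\tag{25}$$

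Since $\sin(\theta/2)<\cos(\theta/2)$, the map $(s_1,s_2)\mapsto\zeta$ is bi-Lipschitz. The state is periodic, and $U=0$ on the faces.

Put $V=U+F\bar\zeta$. Using $F=2\cos\theta-1$, one finds

$$V=\cos\tfrac{3\theta}2\,(s_1-is_2)+\sin\tfrac{3\theta}2\,(iS_1+S_2).$$

The derivatives are

$$\zeta_{s_1}=e^{i\theta\sigma_1/2},\quad\zeta_{s_2}=ie^{i\theta\sigma_2/2},\quad V_{s_1}=e^{3i\theta\sigma_1/2},\quad V_{s_2}=-ie^{3i\theta\sigma_2/2}.$$

Substitution shows that in each plane

$$dV=i\omega\,d\zeta+m\,d\bar\zeta,\qquad\omega=(\sigma_1-\sigma_2)\sin\theta.$$

Thus $\bar\partial U=m-F$ and $e=0$. The first two terms of $f(m-F)$ vanish identically.

The $z$ derivative at fixed $\zeta$ is

$$U_z=\sin\tfrac\theta2\,\big[i(2\cos\theta+1+m-i\omega)S_{1z}+(2\cos\theta+1+m+i\omega)S_{2z}\big].$$

The coefficients of $S_{1z}$ and $S_{2z}$ have equal moduli:

| Cells | Modulus of coefficient | Jacobian | Shape |
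|---|---|---|---|
| $\sigma_1=\sigma_2$ | $2\sin\theta\cos\theta$ | $1$ | rectangles |
| $\sigma_1=-\sigma_2$ | $2\sin\theta$ | $\cos\theta$ | parallelograms |

In every plane each $\sigma_j$ takes its two values equally often, so the mean Jacobian is $\cos^2(\theta/2)$. The mean of the cross term $S_{1z}S_{2z}$ has opposite signs for the two choices of $S_2$, and we take the choice for which it is not positive. Then

$$\frac r4\langle|U_z|^2\rangle\le B\langle S_z^2\rangle,\qquad B=2r\sin^2\theta\cos\theta.$$

The wall length per unit area is $2\nu/\cos^2(\theta/2)$. Across every wall $\varphi$ jumps by $2\theta$.

*Walls of finite width.* Fix a large $M$ and put $w=M\tilde\varepsilon$. Let $S_j^w$ be the average of $S_j$ over $(s_j-w,s_j+w)$, and let $\sigma_j^w=\partial S^w_j/\partial s_j$. In (25) replace

$$\varphi\to\Phi(\sigma_1^w,\sigma_2^w),\qquad U\to U+\sum_j(S_j^w-S_j)\,K_j(\sigma_1^w,\sigma_2^w).\tag{26}$$

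Here $\Phi$ and $K_j$ are Lipschitz functions on $[-1,1]^2$, with $\Phi=\theta(\sigma_1+\sigma_2)$ at the corners. The displacement still vanishes on the faces.

Across an isolated wall $\sigma_j^w$ is linear in $s_j$, and $S_j^w-S_j=\pm w(1-|\sigma_j^w|)^2/2$ according to the sign of the jump. The values of $\Phi$ and $K_j$ on the sides of the square can therefore encode any one-dimensional Lipschitz profile that agrees with the sharp state farther than $w/4$ from the wall. Walls of opposite sign receive the mirror profile. Inside the square we use any Lipschitz extension.

Measure $\varphi$ from its value at the centre of a wall. Minimizing (3) over the normal derivative of $U$ leaves $\kappa_1(\cos\varphi-\cos\theta)^2$. The optimal profile then has tension $4\tilde\varepsilon\sqrt{\kappa_1}\,\tau(\theta)$; this function also appears in Ref. [3].

We cut this profile off at distance $w/8$. The remaining displacement mismatch is $O(\tilde\varepsilon)$, and an extra strain $O(1/M)$ removes it. The resulting tension tends to the optimal one as $M\to\infty$.

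At fixed $M$, the in-plane energy density of (26) is bounded and vanishes outside layers of width $O(w)$ around the walls. Its mean over a plane, divided by $\tilde\varepsilon$, is thus bounded by a multiple of $\nu(z)$. In almost every plane the walls become isolated as $w\to0$, and their crossings occupy an area $O(w^2)$. Dominated convergence therefore gives the sharp-wall value.

The change in $U_z$, and also $\tilde\varepsilon\varphi_z$, are bounded by a constant times

$$\sum_j\Big(|S^w_{jz}-S_{jz}|+|S_{jz}(s_j+w)-S_{jz}(s_j-w)|+\mathbb 1_{\rm layers}|S_{jz}|\Big).$$

This tends to zero in mean square, because translations are continuous in $L^2$ and the layers shrink to a null set.

Letting $\tilde\varepsilon\to0$ and then $M\to\infty$, we obtain

$$\limsup X_{\min}/\tilde\varepsilon\le\langle P\nu+BS_z^2\rangle,\qquad P=\frac{8\sqrt{\kappa_1}\,\tau(\theta)}{\cos^2(\theta/2)}.$$

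Equation (20) and the identity $\sin^2\psi=8\sin^2(\theta/2)\cos\theta$ now give (22). This completes the proof of Result 3.

## V. Concrete examples

Consider first a pure easy-plane AFM such as CoCl$_2$, with its trigonal couplings neglected. At $H=0$ we have $\theta=\pi/3$. The crossed structure then consists of three kinds of domain, with $\mathbf l$ at $0$ and $\pm60^\circ$, in equal volumes. The three-domain state is thus preferable to any stripes even without sixfold anisotropy.

In this case $\Theta<0.626$. For isotropic elasticity with $\nu_P=0.3$, Eq. (23) gives $X_{\min}\le0.89\,X_{\rm lam}$ in a thick plate. An in-plane anisotropy of amplitude $K$, in the units of (2), changes either energy by at most $K$. The conclusion therefore persists for $K\ll(\varepsilon/d)^{2/3}$.

The mode $k=0$ in (5) gives $|\langle m\rangle-F|^2\le X$. By (22), the quadratic law of Ref. [1] holds with an error $O((\varepsilon/d)^{1/3})$. Near the threshold the law changes: the slope of $\langle\cos\varphi\rangle$ against $F$ is $g$ rather than 1. For $\nu_P=0.3$ we have $g\approx0.57$, whereas stripes would give $g'\approx0.49$.

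Consider next a weak ferromagnet with moment $M_w\,\hat{\mathbf z}\times\mathbf l$, a case left open in Ref. [1]. Relative to the single domain, the energy acquires a non-negative magnetostatic term and the Zeeman term

$$M_wH(1-\cos\vartheta)\ge M_wH|n|^2/8.$$

This inequality is an equality to second order in $\vartheta$. For the trial wave of Sec. III, the first-order change of the moment is parallel to $x$ and independent of $x$. It carries no magnetic charge, so its magnetostatic energy is $O(\delta^4)$.

Both halves of the proof of Result 1 therefore remain valid, and

$$\chi H_c^2+M_wH_c=16c_{66}u_0^2(1-\Lambda).\tag{27}$$

The magnetostatic energy of the weak moment, however large, does not shift this threshold.

## VI. Conclusions

For an easy-plane plate with rigid faces we have obtained the following.

1. The single domain is the ground state exactly for $H\ge H_{\rm MD}\sqrt{1-\Lambda}$, at every thickness. For weak ferromagnets the threshold is given by (27).
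2. Just below the threshold, the ground state of a thick plate is locally the square lattice (15), with energy (13). Stripes gain only the fraction $(4+\kappa_1)/(4+2\kappa_1)$ of the optimal energy gain.
3. At any fixed $H<H_{\rm MD}$, crossed twins in a thick plate improve on all laminar structures by the factor (23), provided $\kappa_1<1.35\,\kappa_0$. This includes optimally branched stripes of any orientation.
4. The ground state is identified only near the threshold. Farther from it we have excluded laminar structures, but have not proved that the crossed pattern (25) is the best possible one.
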